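\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\renewcommand{\deg}{\operatorname{\mathsf{deg}}}
\renewcommand{\exp}{\operatorname{\mathsf{exp}}}
\newcommand{\ind}{\operatorname{\mathsf{ind}}}
\newcommand{\Mat}{\mathbb{M}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Symbol length under separable extensions]{Symbol length under separable extensions in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bing\"ol. It states that, in characteristic $p$, a central simple algebra of exponent $p$ with a splitting $p$-extension of degree $p^n$ has $p$-symbol length at most $2p^{n-1}-1$, and at most $5\cdot2^{n-3}-1$ when $p=2$ and $n\geq3$. The proof counts the coordinates of a minimal left ideal. It requires no induction along the $p$-extension, and it controls the symbol length under every finite separable extension. We also prove directly the case of Rowen's theorem on algebras of degree $8$ that enters into the second bound.

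\medskip\noindent
{\sc Classification} (MSC 2020): 16K20, 16K50

\medskip\noindent
{\sc Keywords:} cyclic algebra, symbol length, purely inseparable splitting field
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a field $F$ of characteristic $p$. Given $a\in F$ and $b\in F^\times$, two generators $\xi,\beta$ and the relations
\[
\xi^p-\xi=a,\qquad \beta^p=b,\qquad \xi\beta-\beta\xi=\beta
\]
define a central simple $F$-algebra $[a,b)_{p,F}$ of degree $p$. Such an algebra is cyclic or split, and every cyclic $F$-algebra of degree $p$ arises in this way. The symbols $\deg$, $\ind$ and $\exp$ stand for degree, index and exponent, and $\sim$ stands for Brauer equivalence.

\begin{thm}[Teichm\"uller, Albert; see {\cite[Theorem 7.30]{Alb}}]\label{generation}
Every central simple $F$-algebra $A$ with $\exp A\mid p$ is Brauer equivalent to a tensor product of algebras of the form $[a,b)_{p,F}$.
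\end{thm}

The least possible number of factors is the \emph{$p$-symbol length} $\lambda_p(A)$. The following estimates for it are known.

\begin{thm}\label{known}
Suppose that $A$ is a central simple $F$-algebra with $\exp A\mid p$.
\begin{enumerate}[$(1)$]
\item \textnormal{(Florence \cite{Flo})} One has $\lambda_p(A)\leq\ind A-1$.
\item \textnormal{(Mammone--Merkurjev \cite{MM})} If $A$ is cyclic of degree $p^n$ with $n\geq1$, then $\lambda_p(A)\leq p^{n-1}$.
\item \textnormal{(Albert, Rowen; see \cite[Theorem 2]{Row})} If $p=2$ and $\ind A\leq8$, then $\lambda_2(A)\leq4$.
\end{enumerate}
\end{thm}

By a \emph{$p$-extension} of $F$ of degree $p^n$ we mean the top field of a tower $F=L_0\subset L_1\subset\dots\subset L_n$ in which every step is cyclic of degree $p$. For algebras split by such a field, Bing\"ol obtained the following bounds.

\begin{thm}[Bing\"ol {\cite[Proposition 6.3 and Theorem 6.4]{Bin}}]\label{main}
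Suppose that $A$ is a central simple $F$-algebra with $\exp A\mid p$, split by a $p$-extension of degree $p^n$ with $n\geq1$.
\begin{enumerate}[$(1)$]
\item One has $\lambda_p(A)\leq2p^{n-1}-1$.
\item If $p=2$ and $n\geq3$, then $\lambda_2(A)\leq5\cdot2^{n-3}-1$.
\end{enumerate}
\end{thm}

In \cite{Bin}, both parts are derived from the inequality
\begin{equation}\label{ineq}
\lambda_p(A)\leq(\lambda_p(A_L)+1)\cdot[L:F]-1
\end{equation}
for $p$-extensions $L/F$, together with Theorem~\ref{known}(3) for the second part. The inequality is proved there by induction along the tower. At each step a cyclic algebra is transported along the Frobenius morphism, a norm equation is solved, and two cases are treated according to the minimal polynomial of the solution \cite[Sections 3, 4 and 6]{Bin}.

We replace this by one estimate from linear algebra (Proposition~\ref{key}). It yields \eqref{ineq} in a single step and for every finite separable extension $L/F$ (Theorem~\ref{separable}), a generality that we have not seen elsewhere. Theorem~\ref{main} follows in Section~\ref{sec:main}. Up to that point we quote only classical results that are also used in \cite{Bin}, among them Theorem~\ref{known}(3). Since the latter contains the case $n=3$ of Theorem~\ref{main}(2), we add in Section~\ref{sec:quadratic} a direct proof of the part of it that is needed (Corollary~\ref{eight}). A reader who accepts Rowen's theorem may omit that section.

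Proposition~\ref{key} is a relative form of Florence's argument in \cite{Flo}, written without Severi--Brauer varieties. The device of computing a degree after a separable scalar extension belongs to that argument; see also Matzri's account of it in \cite[Theorem 7.1]{Mat}. The plan of first making $A$ split over $KL$, for a purely inseparable extension $K/F$, and then working over $K$ is taken from \cite[Proposition 6.1]{Bin}.

\section{Classical tools}

All algebraic extensions of $F$ are taken inside a fixed algebraic closure. We use the following standard facts, which apply to any field of characteristic $p$ in place of $F$.

\begin{prop}\label{basic}
For a central simple $F$-algebra $A$, the following hold.
\begin{enumerate}[$(1)$]
\item If $A=[a,b)_{p,F}$ and $b$ is a $p$-th power in $F$, then $A$ is split.
\item If a finite extension $L/F$ splits $A$, then $\ind A\leq[L:F]$. If moreover $L/F$ is cyclic of degree $p$, then $\lambda_p(A)\leq1$.
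\item Some finite separable extension of $F$ splits $A$.
\item If there is an $A$-module of dimension $\deg A$ over $F$, then $A$ is split.
\end{enumerate}
\end{prop}
\begin{proof}
For $(1)$--$(3)$, see \cite[Chapters IV and V]{Alb}. For a module $V$ as in $(4)$, the map $A\to\operatorname{End}_F(V)$ is injective because $A$ is simple, hence bijective by dimension.
\end{proof}

Upper bounds on $\lambda_p$ will come from the next theorem.

\begin{thm}[Albert]\label{albert}
If a central simple $F$-algebra $A$ is split by an extension $M/F$ with $M^p\subseteq F$ and $[M:F]=p^r$, then $\lambda_p(A)\leq r$.
\end{thm}
\begin{proof}
Write $M=F(\sqrt[p]{b_1},\dots,\sqrt[p]{b_r})$ with $b_i\in F^\times$. By \cite[Theorem 7.28]{Alb}, one has $A\sim\bigotimes_{i=1}^r[a_i,b_i)_{p,F}$ for suitable $a_i\in F$.
\end{proof}

\section{Purely inseparable and separable extensions}

From now on, $A$ denotes a central simple $F$-algebra with $\exp A\mid p$. In this section we prove \eqref{ineq}. The main point is that a minimal left ideal of a $d\times d$ matrix algebra depends on only $d-1$ parameters.

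\begin{prop}\label{key}
For every extension $K/F$ with $K^p\subseteq F$ and $[K:F]=p^r$, one has
\[
\lambda_p(A)\leq r+\ind A_K-1.
\]
\end{prop}
\begin{proof}
Let $D$ be the central division $K$-algebra with $D\sim A_K$, and put $d=\deg D$. The field $E=F^{1/p}$ contains $K$, and it splits $A$ by Theorem~\ref{generation} and Proposition~\ref{basic}(1). So $D_E$ has a left ideal $I$ of dimension $d$. In coordinates with respect to a fixed $K$-basis of $D$, the ideal $I$ is the row space of a unique $d\times d^2$ matrix $Z$ in reduced row echelon form. Let $M\subseteq E$ be the field generated over $K$ by the entries of $Z$. The rows of $Z$ form an $M$-basis of the left ideal $I\cap D_M$ of $D_M$, so $M$ splits $A$ by Proposition~\ref{basic}(4). In view of Theorem~\ref{albert}, it remains to show that $[M:K]\leq p^{d-1}$.

Choose a finite separable extension $S/K$ that splits $D$, and identify $D_S$ with $\Mat_d(S)$. The left ideal $I'$ of $\Mat_d(SE)$ spanned by $I$ has dimension $d$. It therefore consists of the matrices whose rows are all multiples of one nonzero vector $(t_1,\dots,t_d)$ over $SE$. Scale this vector so that one coordinate is $1$, and put $T=S(t_1,\dots,t_d)$. As $(SE)^p\subseteq S$, we have $[T:S]\leq p^{d-1}$.

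Now $I'$ has a basis in $\Mat_d(T)=D_T$. Row reduction turns the coordinate matrix of this basis into $Z$ without leaving $T$, so $M\subseteq T$. Since $M/K$ is purely inseparable and $S/K$ is separable, we conclude that
\[
[M:K]=[MS:S]\leq[T:S]\leq p^{d-1}.\qedhere
\]
\end{proof}

\begin{rem}
Geometrically, $M$ is the residue field of an $E$-point of the Severi--Brauer variety of $D$. Applying Florence's theorem to $A_K$ would not suffice, because it adjoins $p$-th roots of elements of $K$, whereas Theorem~\ref{albert} requires $p$-th roots of elements of $F$. This is why we choose the point over $F^{1/p}$ at the outset.
\end{rem}

\begin{rem}
Proposition~\ref{key} contains the first two parts of Theorem~\ref{known}. For $(1)$, take $K=F$. For $(2)$, let $A$ be given by a cyclic extension $L/F$ of degree $p^n$ and an element $b\in F^\times$, and take $K=F(\sqrt[p]{b})$. Then $r\leq1$, and $A_K$ is split by the subextension of $KL/K$ of degree $p^{n-1}$.
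\end{rem}

We turn to separable extensions. The field $K$ in the next proof is the one provided by \cite[Lemma 2.3]{BBL} and \cite[Proposition 4.1]{Bin}; we include its construction.

\begin{thm}\label{separable}
For every finite separable extension $L/F$, one has
\[
\lambda_p(A)\leq(\lambda_p(A_L)+1)\cdot[L:F]-1.
\]
\end{thm}
\begin{proof}
Put $d=[L:F]$ and $m=\lambda_p(A_L)$, and write $A_L\sim\bigotimes_{i=1}^m[a_i,y_i)_{p,L}$. By separability, $L=F(w)=F(w^p)$ for some $w\in L$. Hence $y_i=\sum_{j=0}^{d-1}c_{ij}w^{jp}$ with $c_{ij}\in F$. Let $K$ be generated over $F$ by the $md$ elements $\sqrt[p]{c_{ij}}$. Every $y_i=\bigl(\sum_j\sqrt[p]{c_{ij}}\,w^j\bigr)^p$ is a $p$-th power in $KL$. So $KL$ splits $A$, whence $\ind A_K\leq d$. As $[K:F]\leq p^{md}$, Proposition~\ref{key} gives $\lambda_p(A)\leq md+d-1$.
\end{proof}

\section{Algebras split by a $p$-extension}\label{sec:main}

Both bounds now follow by applying Theorem~\ref{separable} to a single field of the tower.

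\begin{proof}[Proof of Theorem~\ref{main}]
Let $F=L_0\subset\dots\subset L_n$ be a tower of cyclic extensions of degree $p$ such that $L_n$ splits $A$.

$(1)$ For $L=L_{n-1}$, we have $\lambda_p(A_L)\leq1$ by Proposition~\ref{basic}(2). Theorem~\ref{separable} gives $\lambda_p(A)\leq2p^{n-1}-1$.

$(2)$ For $L=L_{n-3}$, the algebra $A_L$ is split by the $2$-extension $L_n/L$ of degree $8$. Thus $\lambda_2(A_L)\leq4$, either by Theorem~\ref{known}(3) or by Corollary~\ref{eight} below. Theorem~\ref{separable} gives $\lambda_2(A)\leq5\cdot2^{n-3}-1$.
\end{proof}

\begin{rem}
The extension $L/F$ only needs to be separable. So the first bound holds whenever $\lambda_p(A_L)\leq1$ for some separable extension $L/F$ of degree $p^{n-1}$. In particular, the hypothesis of \cite[Proposition 5.4]{Bin}, which concerns all extensions $K/F$ with $K^p\subseteq F$, is needed only for $K=F$. Likewise, by Theorem~\ref{known}(3), the second bound holds whenever $\ind A_L\leq8$ for some separable extension $L/F$ of degree $2^{n-3}$.
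\end{rem}

\section{Quadratic extensions in characteristic $2$}\label{sec:quadratic}

In this section $p=2$. Its only purpose is to make Theorem~\ref{main}(2) independent of Rowen's theorem. We use one more classical result. If $L/F$ is a separable quadratic extension, then a central simple $L$-algebra with split corestriction carries an involution that restricts to the nontrivial automorphism of $L/F$ \cite[(3.1)]{KMRT}. This applies to every algebra Brauer equivalent to $A_L$, since the corestriction of $A_L$ is $A\otimes_FA$ \cite[(3.13)]{KMRT}.

Exploiting the corestriction from a quadratic subfield is a familiar technique in degree $8$. The use of operators as in the next lemma to describe algebras with purely inseparable splitting fields goes back to Jacobson and Hochschild; see \cite{Hoch}.

\begin{lem}\label{operators}
Let $R$ be a commutative ring of characteristic $2$ with commuting derivations $\partial_i$ such that $\partial_i^2=\partial_i$. Regard elements of $R$ as multiplication operators. For $\gamma_i,z\in R$, the operators $\nabla_i=\partial_i+\gamma_i$ satisfy
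\begin{align*}
\nabla_iz+z\nabla_i&=\partial_i(z),\\
\nabla_i\nabla_j+\nabla_j\nabla_i&=\partial_i(\gamma_j)+\partial_j(\gamma_i),\\
\nabla_i^2+\nabla_i&=\gamma_i^2+\gamma_i+\partial_i(\gamma_i).
\end{align*}
\end{lem}
\begin{proof}
The first identity is the Leibniz rule, and the other two follow from it by expanding.
\end{proof}

For $m=1$ and $m=2$, the next statement saves one factor compared with the bound $2m+1$ of Theorem~\ref{separable}.

\begin{prop}\label{quadratic}
If $L/F$ is a separable quadratic extension and $m=\lambda_2(A_L)$, then $\lambda_2(A)\leq2^m$.
\end{prop}
\begin{proof}
Write $A_L\sim B=\bigotimes_{i=1}^m[a_i,y_i)_{2,L}$. A bar denotes the nontrivial automorphism of $L/F$ and its unique extension to $L^{1/2}$. For $i\leq m$, put $\beta_i=\sqrt{y_i}$ and $\beta_{m+i}=\bar\beta_i$, and let
\[
P=L(\beta_1,\dots,\beta_m),\qquad R=L(\beta_1,\dots,\beta_{2m}).
\]
The field $R$ splits $A$ and is stable under the bar. The fixed field $K_0$ of the bar in $R$ satisfies $K_0^2\subseteq F$, $[K_0:F]=[R:L]$ and $\ind A_{K_0}\leq2$. If $[R:L]<2^{2m}$, then Proposition~\ref{key} gives $\lambda_2(A)\leq2m\leq2^m$.

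We may thus assume that $[R:L]=2^{2m}$. Then $R=P\otimes_L\bar P$, and the squarefree monomials in $\beta_1,\dots,\beta_{2m}$ form an $L$-basis of $R$. Let $\partial_i$ be the $L$-derivation of $R$ that fixes the monomials containing $\beta_i$ and kills the others. The $L$-algebra $B$ is generated by $P$ and elements $\xi_1,\dots,\xi_m$, with defining relations
\begin{equation}\label{relations}
\xi_iz+z\xi_i=\partial_i(z)\quad(z\in P),\qquad \xi_i\xi_j=\xi_j\xi_i,\qquad \xi_i^2+\xi_i=a_i.
\end{equation}

\smallskip
\emph{Step 1: expressing the $a_i$ through one element of $R$.}
Choose an involution $\tau$ on $B$ extending the bar on $L$. The rule $(z\bar z')\cdot x=zx\tau(z')$, for $z,z'\in P$ and $x\in B$, makes $B$ an $R$-vector space. It has dimension $1$, because $\dim_LB=[R:L]$. We identify $R$ with $B$ as vector spaces by $u\mapsto u\cdot1$, so that $\tau$ becomes the bar.

For $i\leq m$, let $\gamma_i\in R$ correspond to $\xi_i$, and put $\gamma_{m+i}=\bar\gamma_i$. Since
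\[
\xi_iz\tau(z')=\partial_i(z)\tau(z')+z\xi_i\tau(z'),
\]
left multiplication by $\xi_i$ becomes $\partial_i+\gamma_i$. Conjugating by $\tau$, we see that right multiplication by $\tau(\xi_i)$ becomes $\partial_{m+i}+\gamma_{m+i}$. These $2m$ operators commute, so Lemma~\ref{operators} yields
\[
\partial_i(\gamma_j)=\partial_j(\gamma_i)\quad(i,j\leq2m),\qquad
a_i=\gamma_i^2+\gamma_i+\partial_i(\gamma_i)\quad(i\leq m).
\]
Compare coefficients in the first equations. A monomial $\mu\neq1$ has the same coefficient $g_\mu$ in all $\gamma_i$ for which $\beta_i$ occurs in $\mu$, and it has coefficient $0$ in the other $\gamma_i$. With $g=\sum_{\mu\neq1}g_\mu\mu$, this says that $\gamma_i=e_i+\partial_i(g)$ for some $e_i\in L$. Moreover $\bar g=g$, because $\gamma_{m+i}=\bar\gamma_i$. The second equations become
\begin{equation}\label{ai}
a_i=e_i^2+e_i+\partial_i(g)^2\qquad(i\leq m).
\end{equation}

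\smallskip
\emph{Step 2: diagonalizing.}
As $\bar g=g$, we can write $g=z_0+\bar z_0+\sum c_{\mu\nu}\mu\bar\nu$ with $z_0\in P$. Here $\mu$ and $\nu$ run over the $s=2^m-1$ monomials $\neq1$ in $\beta_1,\dots,\beta_m$, and $(c_{\mu\nu})$ is a hermitian matrix over $L$. Hermitian forms for a separable quadratic extension can be diagonalized in every characteristic. Hence
\[
g=z_0+\bar z_0+\sum_{k=1}^sc_kz_k\bar z_k\qquad\text{with }c_k\in F,\ z_k\in P.
\]
For $i\leq m$, this gives $\partial_i(g)=\partial_i(z_0)+\sum_{k=1}^sc_k\bar z_k\,\partial_i(z_k)$.

\smallskip
\emph{Step 3: a splitting field.}
Since $z_k^2\in L$, the elements $b_k=c_k+c_k^2(z_k^2+\bar z_k^2)$ lie in $F$. Put $K=F(\sqrt{b_1},\dots,\sqrt{b_s})$. Extend $\partial_1,\dots,\partial_m$ linearly over $KL$ to the commutative algebra $P'=P\otimes_LKL$, and consider in $P'$ the elements
\[
\delta_i=e_i+\partial_i(z_0)+\sum_{k=1}^s\bigl(c_kz_k+\sqrt{b_k}\bigr)\partial_i(z_k)\qquad(i\leq m),
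\]
where $\sqrt{b_k}$ is taken in the factor $KL$. By the Leibniz rule, $\partial_j(\delta_i)$ is symmetric in $i$ and $j$, and $\delta_i+\partial_i(\delta_i)=e_i+\sum_{k=1}^sc_k\partial_i(z_k)^2$. Using $c_k^2z_k^2+b_k+c_k=c_k^2\bar z_k^2$ and \eqref{ai}, we obtain
\[
\delta_i^2+\delta_i+\partial_i(\delta_i)
=e_i^2+e_i+\partial_i(z_0)^2+\sum_{k=1}^sc_k^2\bar z_k^2\,\partial_i(z_k)^2=a_i.
\]
By Lemma~\ref{operators}, the operators $\partial_i+\delta_i$ on $P'$ satisfy the relations \eqref{relations}. So $P'$ is a $B_{KL}$-module of dimension $2^m=\deg B$, and $KL$ splits $A$ by Proposition~\ref{basic}(4). Therefore $\ind A_K\leq2$. As $[K:F]\leq2^s$, Proposition~\ref{key} gives $\lambda_2(A)\leq s+1=2^m$.
\end{proof}

\begin{cor}\label{eight}
If $A$ is split by a $2$-extension of degree $8$, then $\lambda_2(A)\leq4$.
\end{cor}
\begin{proof}
Let $F\subset L_1\subset L_2\subset L_3$ be the corresponding tower. Proposition~\ref{basic}(2) gives $\lambda_2(A_{L_2})\leq1$. Applying Proposition~\ref{quadratic} twice, we get first $\lambda_2(A_{L_1})\leq2$ and then $\lambda_2(A)\leq4$.
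\end{proof}

\end{document}
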